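\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title[Random attractors for 3D Navier--Stokes]{Random attractors for the three-dimensional Navier--Stokes equations with bounded additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that additive noise can produce a global random attractor for the three-dimensional Navier--Stokes equations in a bounded domain with no-slip boundary conditions. For every viscosity and every $R>0$ we construct a smooth, bounded, centred, finite-dimensional noise with the following property. Almost surely, for all external forces of size at most $R$, every Leray--Hopf solution becomes strong in finite time and converges, at a prescribed exponential rate, to one and the same trajectory. In particular, the random attractor is a single point and the stationary solution is unique. The noise can be taken arbitrarily small in $H^{-3}$, and it can be replaced by a deterministic time-periodic force.
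\end{abstract}
\maketitle

\section{Introduction}

The theory of random attractors goes back to \cite{CF94,CDF97}, where the two-dimensional Navier--Stokes equations were a leading example. Gess, Liu and Schenke \cite{GLS20} placed many later existence results in one framework, that of locally monotone equations with additive L\'evy noise. It contains several models of three-dimensional fluids, in each of which the nonlinearity is smoothed or the dissipation is strengthened. It does not contain the three-dimensional Navier--Stokes equations, and these are now known to behave badly under forcing: Leray--Hopf solutions need not be unique \cite{ABC23}, and a smooth force can cause blow-up \cite{OAI26,LR26}. The aim of this work is to show that a suitable additive noise removes these obstructions in the long run, for all initial data and with probability one.

More precisely, in a smooth bounded domain $\cO\subset\R^3$ we consider
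\begin{equation}\label{eq:NS}
\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+f+\xi,\qquad \dv u=0,\qquad u|_{\partial\cO}=0.
\end{equation}
Here $f$ is an arbitrary force in a given ball of $L^\infty(\R;L^2)$, and $\xi$ is a noise made of independent, identically distributed smooth pulses. The noise does not depend on the solution, on the initial datum or on $f$.

The first main result concerns individual trajectories.

\begin{thm*}[Theorem \ref{thm:main} below]
Let $\nu,R,\gamma,\varepsilon>0$. There is a smooth, bounded, centred noise $\xi$ with $\|\xi(t)\|_{H^{-3}}\le\varepsilon$ such that almost surely the following holds for all $f$ with $\|f\|_{L^\infty(\R;L^2)}\le R$. Equation \eqref{eq:NS} has a unique bounded Leray--Hopf solution $\bar u$ on $\R$, and $\bar u$ is strong. Every Leray--Hopf solution becomes strong after a finite time and converges to $\bar u$ in $H^1$ at the exponential rate $\gamma$, uniformly for initial data in bounded subsets of $L^2$. The same is true with a deterministic time-periodic force in place of $\xi$.
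\end{thm*}

For stationary forces this gives the second main result.

\begin{thm*}[Corollary \ref{cor:ra} below]
Assume in addition that $f$ is time-independent, or a stationary random process. Then the Leray--Hopf solutions of \eqref{eq:NS} have a random attractor, which is a single point and attracts all tempered subsets of $L^2$ in the norm of $H^1$. There is exactly one stationary Leray--Hopf solution.
\end{thm*}

No smallness is assumed for $R/\nu^2$. In particular, the results apply to a smooth periodic force for which the equation without noise has a solution that blows up once in every period (Example \ref{ex:blow}).

The noise sustains eight travelling waves of amplitude $N^{1/2}$, wave number $N$ and frequency $N^2$. A large-scale velocity $v$ shifts the frequencies of these waves and thereby changes their Reynolds stress by an amount linear in $v$. This is the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS87}, which is usually studied as a source of instability. We choose the waves so that the stress is $b\otimes v+v\otimes b$ with $b=2\kappa x_1e_1$. The field $b$ expands volume and drives $v$ towards the wall. Because of the no-slip condition, the resulting term in the equation acts on the energy as a friction of strength $\kappa$, and $\kappa$ can be as large as we wish.

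Two difficulties arise in turning this into a global statement. First, Leray--Hopf solutions obey only the energy inequality, so the averaging has to be done in the energy space. We construct a random affine change of variables that maps them to Leray--Hopf solutions of a damped equation. The errors are absorbed by the viscosity as long as $\|v\|_{L^2}\lesssim N^{1/8}$. Second, the noise has size $N^{5/2}$, so the available absorbing ball is much larger than this region, whatever the value of $N$. We therefore use two wave numbers $N_1\ll N_2$. A long run of pulses with wave number $N_1$ brings every solution into the region where the wave number $N_2$ is effective. A run with wave number $N_2$ then captures the solution, and once captured it is held by pulses of either kind.

The results have limitations. The noise is designed for the given $\cO,\nu,R$ and is large in $L^2$. Its primitive has independent increments only along a lattice of times, and we do not treat Wiener or L\'evy noise. Nothing is claimed about regularity or uniqueness before a solution is captured. Finally, the proof uses the wall and does not apply on the torus.

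\subsection*{Literature}
For the three-dimensional equations with a general force, attractors are known to exist in the weak topology or in spaces of trajectories \cite{FT87,Sel96,FS99,YYM26}. Strong attractors have been obtained under unproved continuity assumptions on weak solutions \cite{Bal97,MR03}, and unconditionally for small forces, in thin domains \cite{RS93} and under fast rotation \cite{BMN99}. The closest earlier result known to us is that of Cyranka, Mucha, Titi and Zgliczy\'nski \cite{CMTZ18}. They show that on the torus all Leray--Hopf solutions converge to one periodic solution if the force oscillates sufficiently fast. There the whole force oscillates and so has a small effect. Here $f$ is arbitrary, and the oscillations change the response of the fluid to it.

For non-degenerate white noise, ergodicity is known for suitable selections of solutions \cite{DD03,FR08}. Flandoli and Luo \cite{FL21} showed that transport noise delays blow-up on the torus with high probability for data in a given ball; see Agresti \cite{Agr26} for a recent advance. Chen \cite{Che26} obtains global solutions with high probability from an additive-type noise that is built from the initial datum. These three results concern regularity from the initial time, and are complementary to ours.

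Several ideas are borrowed. Conjugating with a stationary transformation is the approach of \cite{CF94,GLS20}. Enhancing the dissipation until a small-data argument applies is the strategy of \cite{FL21}. Combining local stability with the contraction of large sets follows the pattern of synchronization by noise in \cite{FGS17}. Oscillating forces that act through the nonlinearity are standard in control theory \cite{AS05}; they were recently used at no-slip walls in \cite{HLZ26}, with controls that depend on the initial state. Solenoidal waves with prescribed stress are a tool of convex integration \cite{DS13}, and stabilization by travelling waves has been studied in the fluid mechanics literature \cite{MJ10}.

\subsection*{Overview}
Section \ref{sec:frame} fixes the setting. In Section \ref{sec:waves} we construct the waves and their correctors, and in Section \ref{sec:trans} we use them to transform \eqref{eq:NS} into a damped equation. The main results are proved in Section \ref{sec:ra}, and examples are given in Section \ref{sec:ex}. Appendix \ref{app:LH} contains two lemmas on Leray--Hopf solutions, and Appendix \ref{app:max} a linear estimate.

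\section{Main framework}\label{sec:frame}

Let $H$ and $V$ be the closures of $\{\varphi\in C_c^\infty(\cO;\R^3):\dv\varphi=0\}$ in $L^2$ and in $H^1_0$, with $\|v\|_V=\|\nabla v\|_{L^2}$. We work in the Gelfand triple $V\subseteq H\subseteq V^*$, with duality $\la\cdot,\cdot\ra$. Let $A$ be the positive Stokes operator and $\lambda>0$ its first eigenvalue.

Vector fields in $H^{-1}$ are regarded as elements of $V^*$ by restriction. Thus gradients are identified with zero, and fields in $L^2$ with their projections onto $H$. For a matrix field $G$ we have $\la\dv G,\varphi\ra=-\int G_{ij}\partial_j\varphi_i$, and
\begin{equation}\label{eq:div}
\|\dv G\|_{V^*}\le\|G\|_{L^2},\qquad \|\curl\psi\|_{V^*}\le\|\psi\|_{L^2}.
\end{equation}
We write $u\odot v=u\otimes v+v\otimes u$ and $B(u)=\dv(u\otimes u)$. By Sobolev's inequality there is $c_S=c_S(\cO)$ with
\begin{equation}\label{eq:cS}
\|\dv(u\odot v)\|_{V^*}\le c_S\|u\|_{L^3}\|v\|_V .
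\end{equation}

\begin{defn}\label{def:LH}
Let $I$ be an interval and $g\in L^2_{loc}(I;V^*)$. A \emph{Leray--Hopf solution with force $g$} is a weakly continuous $u:I\to H$ that lies in $L^2_{loc}(I;V)$, solves $\partial_tu+\nu Au+B(u)=g$ in the sense of $V^*$-valued distributions, and satisfies
\[
\|u(t)\|_H^2+2\nu\int_s^t\|u\|_V^2\le\|u(s)\|_H^2+2\int_s^t\la g,u\ra\qquad\text{for all }t\ge s,\ t\in I,
\]
for almost every $s\in I$, including the left endpoint if it belongs to $I$. Such times $s$ are called \emph{admissible}. The solution is \emph{strong} if $u\in C(I;V)\cap L^2_{loc}(I;D(A))$.
\end{defn}

We use the following classical facts \cite{Tem01,RRS16}. Leray--Hopf solutions exist globally for all data in $H$. For $g\in L^\infty(I;H)$ and data in $V$ there is a unique strong solution, which exists as long as its $V$-norm stays bounded. It coincides with every Leray--Hopf solution that takes the same value at an admissible time (weak--strong uniqueness). If $\nu=1$ and $u,u'$ are strong solutions with force $g$, then
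\begin{align}
\tfrac{d}{dt}\|u\|_V^2+\|Au\|_H^2&\le C_0\|u\|_V^6+2\|g\|_H^2,\label{eq:H1}\\
\tfrac{d}{dt}\|u-u'\|_V^2&\le C_0\big(\|u-u'\|_V^4+\|u'\|_V^4\big)\|u-u'\|_V^2.\label{eq:H1diff}
\end{align}

\begin{defn}
Let $\tau>0$, let $\Sigma$ be a compact metric space and let $\sigma\mapsto F_\sigma$ be a continuous map from $\Sigma$ to $C_c^\infty((0,\tau)\times\cO;\R^3)$. For i.i.d.\ $\Sigma$-valued random variables $(\sigma_n)_{n\in\Z}$, the process
\[
\xi(t)=F_{\sigma_n}(t-n\tau),\qquad t\in[n\tau,(n+1)\tau),
\]
is called a \emph{pulse noise}. It is \emph{centred} if $\mathbb{E}F_{\sigma_0}=0$.
\end{defn}

After a shift of time by an independent uniform variable in $[0,\tau)$, a pulse noise is strictly stationary over a metric dynamical system, namely the suspension of the shift on $\Sigma^\Z$. We call this its \emph{stationary version}.

If $u$ is a solution with viscosity $1$ and force $g$, then $\nu u(\nu t)$ is a solution with viscosity $\nu$ and force $\nu^2g(\nu t)$. In all proofs we therefore assume $\nu=1$. We also assume $R\ge1$ and, after a translation, $x_1>0$ on $\overline\cO$.

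Constants $C_0$ depend only on $\cO$. In Sections \ref{sec:waves} and \ref{sec:trans}, constants $C$ may also depend on the parameters $\kappa$ and $\chi$ introduced below, but not on $N$, $\vartheta$ or $t$.

\section{Travelling waves and correctors}\label{sec:waves}

Let $(a_j,q_j)$, $j=1,\dots,8$, be the pairs of vectors
\[
(e_2,\,3e_1\pm e_3),\quad(e_3,\,3e_1\pm e_2),\quad(e_1\pm e_2,\,e_1\mp e_2),\quad(e_1\pm e_3,\,e_1\mp e_3),
\]
and put $k_j=q_j/|q_j|^2$, so that $q_j=k_j/|k_j|^2$. Then $a_j\cdot k_j=0$, and the $k_j$ are distinct and have positive first components.

\begin{lem}\label{lem:alg}
For every $\zeta\in\R^3$,
\[
\sum_ja_j\otimes a_j=4I,\qquad\sum_j(q_j\cdot\zeta)\,a_j\otimes a_j=8\zeta_1I-2\,e_1\odot\zeta .
\]
\end{lem}
\begin{proof}
Write $e_{ll}=e_l\otimes e_l$. The first four pairs contribute $2(e_{22}+e_{33})$ to the first sum and $6\zeta_1(e_{22}+e_{33})$ to the second. For $l=2,3$ the two pairs $(e_1\pm e_l,e_1\mp e_l)$ contribute $2(e_{11}+e_{ll})$ and $2\zeta_1(e_{11}+e_{ll})-2\zeta_l\,e_1\odot e_l$, respectively. Adding up gives the claim.
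\end{proof}

Fix $\eta_0\in C_c^\infty((0,1);[0,2])$ with $\int\eta_0^2=1$. Given $\kappa\ge1$, put $\tau=1/\kappa$ and let $\eta$ be the $\tau$-periodic function with $\eta(t)=\eta_0(\kappa t)$ on $[0,\tau]$. Then
\begin{equation}\label{eq:eta}
\kappa\int_s^t\eta^2\ge\kappa(t-s)-1,\qquad s\le t.
\end{equation}
Given also $\chi\in C_c^\infty(\cO;[0,1])$, put
\[
b(x)=2\kappa x_1e_1,\qquad\phi(t,x)=(2\kappa x_1)^{1/2}\chi(x)\eta(t).
\]
In the rest of this section $t\in[0,\tau]$. For $N\ge1$ and $\vartheta\in\T^8$ we define the phases $\alpha_j=Nk_j\cdot x+N^2|k_j|^2t+\vartheta_j$ and the divergence-free field
\begin{equation}\label{eq:Z}
\begin{split}
Z=Z_{N,\vartheta}&=-N^{-1/2}\curl\sum_j\phi\,(q_j\times a_j)\sin\alpha_j\\
&=N^{1/2}\sum_j\phi\,a_j\cos\alpha_j+N^{-1/2}\sum_jz_j\sin\alpha_j,
\end{split}
\end{equation}
where $z_j=-\nabla\phi\times(q_j\times a_j)$. Here we used $k_j\times(q_j\times a_j)=-a_j$. Let a bar denote the average over $\vartheta\in\T^8$. The pulses are
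\[
F=F_{N,\vartheta}=\partial_tZ-\Delta Z+\dv\big(Z\otimes Z-\overline{Z\otimes Z}\big).
\]
Products of two waves involve the phases in
\[
\Theta=\{\alpha_i+\alpha_j\}\cup\{\alpha_i-\alpha_j:i\ne j\}.
\]
All these phases, like the $\alpha_j$, have the form $\alpha=Nk\cdot x+N^2\beta t+\mathrm{const}$, with $(k,\beta)$ in a fixed finite set and $k\neq0$.

\begin{lem}\label{lem:F}
We have $\overline F=0$ and $\|F(t)\|_{H^{-3}(\R^3)}\le CN^{-1/2}$. For fixed $N$, all $F_{N,\vartheta}(t)$ lie in a subspace of $C_c^\infty(\cO;\R^3)$ of dimension at most $168$. Moreover, in $V^*$,
\begin{equation}\label{eq:Zeq}
\partial_tZ+AZ+B(Z)=F+h,\qquad\|h(t)\|_H\le CN^{-1}.
\end{equation}
\end{lem}
\begin{proof}
Since $\overline Z=0$, also $\overline F=0$. The field $F$ is a finite sum of terms $\re(e^{i\alpha}\psi)$ with $\alpha\in\{\alpha_j\}\cup\Theta$ and $\|\psi\|_{H^3}\le CN^{5/2}$. Three integrations by parts give the bound in $H^{-3}$.

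Both $Z(t)$ and $\partial_tZ(t)$ lie in a $16$-dimensional space that depends on $N$ but not on $(t,\vartheta)$. Hence $F(t)$ lies in a space of dimension at most $16+16+136$.

Finally, Lemma \ref{lem:alg} gives $\overline{Z\otimes Z}=2N\phi^2I+(2N)^{-1}\sum_jz_j\otimes z_j$. The divergence of the first term is a gradient, so \eqref{eq:Zeq} holds with $h=(2N)^{-1}\dv\sum_jz_j\otimes z_j$.
\end{proof}

Next we compute the response of the waves to a slowly varying field. Put $\mu=N^{3/4}$. Let $\Pi$ be the spectral projection of $A$ onto the eigenvalues $\le\mu^2$, and let $H_N$ be its finite-dimensional range. For $v\in V$ and $\ell\in V^*$,
\begin{equation}\label{eq:Pi}
\|v-\Pi v\|_H\le\mu^{-1}\|v\|_V,\qquad\|\Pi\ell\|_H\le\mu\|\ell\|_{V^*},\qquad\|\Pi\ell\|_V\le\mu^2\|\ell\|_{V^*}.
\end{equation}
Since $D(A^{n/2})\subset H^n(\cO)$, for $\zeta\in H_N$ and $0\le n\le4$ we have
\begin{equation}\label{eq:Bern}
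\|\zeta\|_{H^n}\le C_0\mu^n\|\zeta\|_H,\qquad\|\zeta\|_{H^{n+1}}\le C_0\mu^n\|\zeta\|_V.
\end{equation}
By interpolation and Agmon's inequality it follows that, for $n=0,1$,
\begin{equation}\label{eq:Bern2}
\|\nabla^n\zeta\|_{L^3}\le C_0\mu^{n+1/2}\|\zeta\|_H,\qquad\|\nabla^n\zeta\|_{L^\infty}\le C_0\mu^{n+1/2}\|\zeta\|_V.
\end{equation}

Fix $\zeta\in H_N$, independent of time. We write $O_X(\epsilon)$ for a term whose $X$-norm is at most $C\epsilon\|\zeta\|_V$. An \emph{amplitude} is an expression $\Psi(t,x)\zeta(x)$, where $\Psi$ is a complex tensor field in $C_c^\infty((0,\tau)\times\cO)$ that does not depend on $N$ or $\vartheta$.

Let $\psi$ be a first derivative of an amplitude. Then $\psi=O_{L^2}(1)$ and, by \eqref{eq:Bern}, $\psi=O_{H^4}(N^3)$. Splitting the Fourier transform of $\psi$ at radius $N|k|/2$ gives
\begin{equation}\label{eq:osc}
\|e^{i\alpha}\psi\|_{V^*}\le C\|e^{i\alpha}\psi\|_{H^{-1}(\R^3)}\le C\big(N^{-1}\|\psi\|_{L^2}+N^{-4}\|\psi\|_{H^4}\big)\le CN^{-1}\|\zeta\|_V .
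\end{equation}

\begin{lem}\label{lem:wave}
Let $\alpha=Nk\cdot x+N^2\beta t+\mathrm{const}$ be one of the above phases and let $G$ be a matrix-valued amplitude. Put
\[
p=\frac{-i\,Gk}{|k|^2+i\beta},\qquad y=\frac{i\,k\times p}{|k|^2},\qquad W=W_\alpha[G]=N^{-2}\curl(e^{i\alpha}y).
\]
Then
\begin{gather}
W=N^{-1}e^{i\alpha}\Big(p-\frac{k\cdot p}{|k|^2}k\Big)+N^{-2}e^{i\alpha}\curl y,\label{eq:W}\\
(\partial_t-\Delta)W+\dv(e^{i\alpha}G)=O_{V^*}(N^{-1}).\label{eq:Weq}
\end{gather}
\end{lem}
\begin{proof}
Formula \eqref{eq:W} follows from $ik\times y=p-|k|^{-2}(k\cdot p)k$. Next,
\[
(\partial_t-\Delta)(e^{i\alpha}y)=N^2(|k|^2+i\beta)e^{i\alpha}y+e^{i\alpha}\big(\partial_ty-2iN(k\cdot\nabla)y-\Delta y\big),
\]
and the last term is $O_{L^2}(N)$ by \eqref{eq:Bern}. So by \eqref{eq:div},
\[
(\partial_t-\Delta)W=N^2(|k|^2+i\beta)W+O_{V^*}(N^{-1}).
\]
We have $iNe^{i\alpha}(k\cdot p)k=\nabla(e^{i\alpha}k\cdot p)-e^{i\alpha}\nabla(k\cdot p)$, which is $O_{V^*}(N^{-1})$ by \eqref{eq:osc}. Hence \eqref{eq:W} and \eqref{eq:osc} give $N^2W=Ne^{i\alpha}p+O_{V^*}(N^{-1})$, and therefore
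\[
(\partial_t-\Delta)W=-iNe^{i\alpha}Gk+O_{V^*}(N^{-1}).
\]
On the other hand, $\dv(e^{i\alpha}G)=iNe^{i\alpha}Gk+e^{i\alpha}\dv G$, and \eqref{eq:osc} applies to the last term.
\end{proof}

\begin{prop}[Corrector]\label{prop:corr}
There is a real matrix field $M=M_{N,\vartheta}\in C_c^\infty((0,\tau)\times\cO)$ with
\begin{equation}\label{eq:M}
|M|\le CN^{-3/2},\qquad|\nabla M|\le CN^{-1/2},
\end{equation}
such that for every $\zeta\in H_N$ the field $c=\curl(M\zeta)$ satisfies
\begin{equation}\label{eq:corr}
\curl(\partial_tM\,\zeta)+Ac+\dv\big(Z\odot(\zeta+c)\big)=\eta^2\dv(\chi^2b\odot\zeta)+O_{V^*}(N^{-1/2}).
\end{equation}
\end{prop}
\begin{proof}
Put $G_j=\phi\,a_j\odot\zeta$ and $c^{(1)}=N^{1/2}\re\sum_jW_{\alpha_j}[G_j]$. By \eqref{eq:Z},
\[
Z\odot\zeta=N^{1/2}\re\sum_je^{i\alpha_j}G_j+O_{L^2}(N^{-1/2}),
\]
so Lemma \ref{lem:wave} gives
\begin{equation}\label{eq:c1}
(\partial_t-\Delta)c^{(1)}+\dv(Z\odot\zeta)=O_{V^*}(N^{-1/2}).
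\end{equation}
For the phase $\alpha_j$ we have $\beta=|k_j|^2$ and $G_jk_j=\phi\,(k_j\cdot\zeta)a_j$. Thus $p=-\frac{1+i}2\phi\,(q_j\cdot\zeta)a_j$, which is orthogonal to $k_j$, and \eqref{eq:W} yields
\[
c^{(1)}=-\tfrac12N^{-1/2}\phi\sum_j(q_j\cdot\zeta)\,a_j(\cos\alpha_j-\sin\alpha_j)+O_{L^2}(N^{-3/2}).
\]
We multiply by \eqref{eq:Z} and separate the terms that do not oscillate. This gives amplitudes $G_\alpha$, $\alpha\in\Theta$, with
\[
Z\odot c^{(1)}=-\tfrac12\phi^2\sum_j(q_j\cdot\zeta)\,a_j\otimes a_j+\re\sum_{\alpha\in\Theta}e^{i\alpha}G_\alpha+O_{L^2}(N^{-1}).
\]
By Lemma \ref{lem:alg}, the first term on the right equals $\eta^2\chi^2\,b\odot\zeta-4\phi^2\zeta_1I$, and the divergence of $\phi^2\zeta_1I$ is a gradient. With $c^{(2)}=\re\sum_{\alpha\in\Theta}W_\alpha[G_\alpha]$, Lemma \ref{lem:wave} therefore gives
\begin{equation}\label{eq:c2}
(\partial_t-\Delta)c^{(2)}+\dv(Z\odot c^{(1)})=\eta^2\dv(\chi^2b\odot\zeta)+O_{V^*}(N^{-1}).
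\end{equation}
Finally, $c^{(2)}=O_{L^2}(N^{-1})$ by \eqref{eq:W}, so $\dv(Z\odot c^{(2)})=O_{V^*}(N^{-1/2})$. Adding this to \eqref{eq:c1} and \eqref{eq:c2} proves \eqref{eq:corr} for $c=c^{(1)}+c^{(2)}$. By the definition of $W$, we have $c=\curl(M\zeta)$ with $M$ as in \eqref{eq:M}.
\end{proof}

\section{Transformation into a damped equation}\label{sec:trans}

The effective operator is $Lv=\dv(b\odot v)$. For $v\in V$, an integration by parts gives
\[
\la Lv,v\ra=\int\partial_jb_i\,v_iv_j+\frac12\int|v|^2\dv b=2\kappa\|v_1\|_{L^2}^2+\kappa\|v\|_H^2 .
\]
Hence
\begin{equation}\label{eq:L}
\la Lv,v\ra\ge\kappa\|v\|_H^2,\qquad\|Lv\|_{V^*}\le C_0\kappa\|v\|_H.
\end{equation}

A \emph{schedule} is a bounded sequence of wave numbers $N^{(n)}\ge1$ together with phases $\vartheta^{(n)}\in\T^8$, $n\in\Z$. For $t\in[n\tau,(n+1)\tau)$ we put $N(t)=N^{(n)}$, and we let $\xi(t),Z(t),h(t),M(t)$ be the fields $F,Z,h,M$ of Section \ref{sec:waves} with parameters $(N^{(n)},\vartheta^{(n)})$, evaluated at time $t-n\tau$. They vanish near $\tau\Z$ and are therefore smooth on $\R\times\cO$. With $\Pi$ the projection belonging to $N(t)$, we define
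\[
K(t)\ell=\curl\big(M(t)\Pi\ell\big),\qquad\ell\in V^*.
\]
These operators take values in $V$ and depend smoothly on $t$. The \emph{transform} of a solution $u$ is
\begin{equation}\label{eq:v}
v(t)=(I-K(t))\big(u(t)-Z(t)\big).
\end{equation}

\begin{prop}[Transformed equation]\label{prop:trans}
Let $\kappa\ge1$ and $\delta\in(0,1)$. There are a cutoff $\chi$ and constants $c_\delta>0$, $N_0\ge1$ such that $r(N):=c_\delta N^{1/8}\ge1$ for $N\ge N_0$, and the following holds for every schedule with all $N^{(n)}\ge N_0$.
\begin{enumerate}
\item[(i)] $\|K(t)\|_{H\to H}\le\frac12$.
\item[(ii)] There are linear maps $E(t):V\to V^*$ and symmetric bilinear maps $Q(t):V\times V\to V^*$, depending only on the schedule, with
\[
\|E(t)v\|_{V^*}\le\delta\|v\|_V,\qquad\|Q(t)(v,v')\|_{V^*}\le\frac{\delta\,\|v\|_H}{r(N(t))}\,\|v'\|_V ,
\]
for which (iii) holds.
\item[(iii)] Let $\|f\|_{L^\infty(\R;H)}\le R$ and let $u$ be a Leray--Hopf solution with force $\xi+f$. Then its transform $v$ is a Leray--Hopf solution, with the same admissible times, with force
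\begin{equation}\label{eq:force}
\tilde f-\eta^2Lv+Ev+Q(v,v),
\end{equation}
where $\tilde f=(I-K)(f-h)$ satisfies $\|\tilde f\|_{L^\infty(\R;H)}\le3R$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: bounds on $K$.} We fix $t$ and write $N=N(t)$. By \eqref{eq:M},
\[
|Kw|\le C\big(N^{-1/2}|\Pi w|+N^{-3/2}|\nabla\Pi w|\big).
\]
With \eqref{eq:Bern}, \eqref{eq:Bern2} and \eqref{eq:div} this gives
\begin{equation}\label{eq:K}
\begin{aligned}
\|Kw\|_H&\le CN^{-1/2}\|w\|_H,&\|Kw\|_{L^3}&\le CN^{-1/8}\|w\|_H,\\
\|Kw\|_{L^\infty}&\le CN^{-1/8}\|\Pi w\|_V,\qquad&\|K\ell\|_{V^*}&\le CN^{-3/2}\|\Pi\ell\|_H.
\end{aligned}
\end{equation}
For large $N_0$ we obtain (i), and also $\|h\|_H\le1$, so that $\|\tilde f\|_H\le\frac32(R+1)\le3R$.

For $v\in V$ put
\begin{equation}\label{eq:wcz}
w=(I-K)^{-1}v,\qquad c=Kw=w-v,\qquad\zeta=\Pi w=\Pi v+\Pi c.
\end{equation}
Then $\|w\|_H\le2\|v\|_H$. By \eqref{eq:Pi} and the last bound in \eqref{eq:K}, we have $\|\Pi c\|_H\le CN^{-3/4}\|v\|_H$ and $\|\Pi c\|_V\le C\|v\|_H$. Consequently
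\begin{equation}\label{eq:zeta}
\|\zeta\|_V\le C\|v\|_V,\qquad\|v-\zeta\|_H\le CN^{-3/4}\|v\|_V,\qquad\|w\|_{L^6}\le C\|v\|_V,
\end{equation}
where the third bound uses $w=v+c$ and the $L^\infty$ bound in \eqref{eq:K}.

\emph{Step 2: the equation.} Let $u$ be as in (iii) and $w=u-Z$. By \eqref{eq:Zeq} and Lemma \ref{lem:sub}, $w$ is a Leray--Hopf solution of
\[
\partial_tw+Aw+B(w)=f-h-\dv(Z\odot w).
\]
As $w$ is locally bounded in $H$ and $H_N$ is finite-dimensional, $\Pi w$ is locally Lipschitz in time on each interval $[n\tau,(n+1)\tau)$. Thus $c=Kw$ is locally Lipschitz with values in $V$, and $\partial_tc=\curl(\partial_tM\,\zeta)+K\partial_tw$.

By Lemma \ref{lem:sub} again, $v=w-c$ is a Leray--Hopf solution with the same admissible times. Its force is
\[
\partial_tv+Av+B(v)=f-h-\dv(Z\odot w)-\partial_tc-Ac+B(v)-B(w).
\]
We insert the equation for $w$ into $\partial_tc$ and write $w=\zeta+c+(v-\zeta)$. This gives \eqref{eq:force} with $Q(v,v)=B(v)-B(w)+KB(w)$ and
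\begin{align*}
Ev={}&-\Big[\curl(\partial_tM\,\zeta)+Ac+\dv\big(Z\odot(\zeta+c)\big)-\eta^2\dv(\chi^2b\odot\zeta)\Big]\\
&-\dv\big((Z-\eta^2\chi^2b)\odot(v-\zeta)\big)\\
&+K\big[Aw+\dv(Z\odot w)\big]\\
&+\eta^2\dv\big((1-\chi^2)\,b\odot v\big).
\end{align*}
Here $w,c,\zeta$ are the linear functions \eqref{eq:wcz} of $v$.

\emph{Step 3: the bound on $E$.} We estimate the four lines in $V^*$, using \eqref{eq:zeta} and $|Z|\le CN^{1/2}$. The first is at most $CN^{-1/2}\|v\|_V$ by Proposition \ref{prop:corr}. The second is at most $CN^{1/2}N^{-3/4}\|v\|_V$. By \eqref{eq:K} and \eqref{eq:Pi}, the third is at most
\[
CN^{-3/2}\big(\mu\|\zeta\|_V+\mu N^{1/2}\|w\|_H\big)\le CN^{-1/4}\|v\|_V.
\]
The fourth is at most $C_0\kappa\|1-\chi^2\|_{L^3}\|v\|_V$ by \eqref{eq:cS}. We first choose $\chi$ with $C_0\kappa\|1-\chi^2\|_{L^3}\le\delta/2$. This fixes the constants $C$, and we then take $N_0$ large.

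\emph{Step 4: the bound on $Q$.} Let $w',c'$ be associated with $v'$ by \eqref{eq:wcz}. Polarization gives
\[
2Q(v,v')=-\dv(c\odot v'+w\odot c')+K\dv(w\odot w').
\]
By \eqref{eq:K} and \eqref{eq:zeta}, the $V^*$-norm of the first term is at most
\[
2\|c\|_{L^3}\|v'\|_{L^6}+2\|w\|_H\|c'\|_{L^\infty}\le CN^{-1/8}\|v\|_H\|v'\|_V.
\]
Testing against $\psi\in H_N$ and using $\|\nabla\psi\|_{L^3}\le C_0\mu^{3/2}\|\psi\|_H$, we find
\[
\|\Pi\dv(w\odot w')\|_H\le C_0\mu^{3/2}\|w\|_H\|w'\|_{L^6}.
\]
So the second term is at most $CN^{-3/8}\|v\|_H\|v'\|_V$. Altogether $\|Q(v,v')\|_{V^*}\le C_1N^{-1/8}\|v\|_H\|v'\|_V$ with $C_1$ independent of $N$. We put $c_\delta=\delta/C_1$ and enlarge $N_0$ so that $r(N_0)\ge1$.
\end{proof}

\section{Existence of a random attractor}\label{sec:ra}

We can now state the main results in detail.

\begin{thm}\label{thm:main}
Let $\nu,R,\gamma,\varepsilon>0$. There exist
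\begin{itemize}
\item a centred pulse noise $\xi$, with values in a subspace of $C_c^\infty(\cO;\R^3)$ of dimension at most $336$ and with $\sup_t\|\xi(t)\|_{H^{-3}(\R^3)}\le\varepsilon$,
\item a constant $C>0$ and random times $T(s)\ge s$, $s\in\R$, with $\mathbb P(T(s)>s+t)\le Ce^{-t/C}$ and $T(s)\to-\infty$ almost surely as $s\to-\infty$,
\end{itemize}
such that almost surely the following holds for all $f$ with $\|f\|_{L^\infty(\R;H)}\le R$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:NS} has a strong solution $\bar u$ on $\R$ with $\sup_t\|\bar u(t)\|_V\le C$. The value $\bar u(t)$ is a measurable function of the restriction of $\xi+f$ to $(-\infty,t]$.
\item[(ii)] Let $u$ be a Leray--Hopf solution on $[s,\infty)$ with $\|u(s)\|_H\le\rho$, and let $t_*=T\big(s+C\log(2+\rho)\big)$. Then $u$ is strong on $[t_*,\infty)$ and
\[
\|u(t)-\bar u(t)\|_V\le Ce^{-\gamma(t-t_*)},\qquad t\ge t_*.
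\]
\item[(iii)] $\bar u$ is the only Leray--Hopf solution on $\R$ with
\[
\operatorname*{ess\,liminf}_{s\to-\infty}\,|s|^{-1}\log(1+\|u(s)\|_H)=0.
\]
\end{enumerate}
Statements (i)--(iii) also hold with $T(s)=s+C$ for a deterministic, smooth, time-periodic force $\xi$ with values in the same subspace and with the same bound in $H^{-3}$.
\end{thm}

Let $(\Omega,\mathcal F,\mathbb P,\{\theta_t\})$ be a metric dynamical system that carries the stationary version of $\xi$ and a measurable force $f(t,\omega)=f(0,\theta_t\omega)$ with $\|f\|_H\le R$. Let $S(t,s;\omega)x$ be the set of values $u(t)$ of all Leray--Hopf solutions of \eqref{eq:NS} on $[s,\infty)$ with $u(s)=x$. A family $D(\omega)\subset H$ is \emph{tempered} if $e^{\epsilon s}\sup_{x\in D(\theta_s\omega)}\|x\|_H\to0$ as $s\to-\infty$ for every $\epsilon>0$.

\begin{cor}\label{cor:ra}
The set $\mathcal A(\omega)=\{\bar u(0,\omega)\}$ is a random attractor for $S$. That is, almost surely $S(t,s;\omega)\mathcal A(\theta_s\omega)=\mathcal A(\theta_t\omega)$ for all $s\le t$, and for every tempered $D$
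\[
\sup\big\{\|y-\bar u(0,\omega)\|_V:\ y\in S(0,s;\omega)D(\theta_s\omega)\big\}\to0,\qquad s\to-\infty.
\]
Moreover, every stationary process whose paths are Leray--Hopf solutions of \eqref{eq:NS} on $\R$ coincides almost surely with $\bar u$.
\end{cor}

We fix the parameters in the following order. Let $C_M=C_M(\cO)$ be the constant of Lemma \ref{lem:max} and put
\[
\delta=\min\{1/16,\ 1/(6C_M)\}.
\]
Let $C_2=C_2(\cO)$ be the constant in \eqref{eq:L3} below, and choose
\begin{equation}\label{eq:kappa}
\kappa\ge\max\big\{\gamma,\ 18R,\ (2c_SC_2R/\delta)^4\big\}.
\end{equation}
Take $\chi$, $r(\cdot)$ and $N_0$ from Proposition \ref{prop:trans}. By Lemma \ref{lem:F} there is $N_1\ge N_0$ with $\|F_{N,\vartheta}(t)\|_{H^{-3}}\le\varepsilon$ for all $N\ge N_1$. Put
\[
\rho(N)=1+\lambda^{-1}\Big(R+\sup_{\vartheta,t}\|F_{N,\vartheta}(t)\|_{L^2}\Big),\qquad\rho_1=\rho(N_1).
\]
Choose $N_2>N_1$ with $r(N_2)\ge\rho_1$, and put $\rho_2=\max\{\rho_1,\rho(N_2)\}$. Finally, choose an integer $m\ge3$ with
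\begin{equation}\label{eq:m}
e^{-\lambda(m-1)\tau/2}\rho_2\le1,\qquad2e^{3-m}\rho_1\le1.
\end{equation}

Until the proof of the theorem we fix a schedule with all $N^{(n)}\in\{N_1,N_2\}$ and a force with $\|f\|_{L^\infty(\R;H)}\le R$. Solutions $u$ are taken with force $\xi+f$. Constants $C_*$ may depend on all the parameters above, but not on the schedule, on $f$ or on the solution. We call a strong solution \emph{captured} if its transform satisfies, at all times,
\begin{equation}\label{eq:capt}
\|v(t)\|_H\le\tfrac12,\qquad c_S\|v(t)\|_{L^3}\le\delta.
\end{equation}

\begin{prop}[Regularity]\label{prop:reg}
Let $s\in\tau\Z$. The strong solution $u^s$ with $u^s(s)=0$ exists on $[s,\infty)$, is captured, and satisfies $\|u^s(t)\|_V\le C_*$.
\end{prop}
\begin{proof}
Let $[s,s^*)$ be the maximal interval of existence. The transform $v$ lies in $C([s,s^*);V)$, and $v(s)=0$. As long as $\|v\|_H\le1$, Proposition \ref{prop:trans} and \eqref{eq:L} give
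\[
\tfrac12\tfrac d{dt}\|v\|_H^2+(1-2\delta)\|v\|_V^2+\kappa\eta^2\|v\|_H^2\le3R\|v\|_H.
\]
By \eqref{eq:eta} this implies
\begin{equation}\label{eq:vH}
\|v(t)\|_H\le3R\int_s^te^{1-\kappa(t-t')}dt'\le9R/\kappa\le\tfrac12.
\end{equation}
By continuity, \eqref{eq:vH} holds on all of $[s,s^*)$.

Suppose that $c_S\|v\|_{L^3}\le\delta$ on $[s,t]$ for some $t<s^*$. We have
\[
G:=\partial_tv+Av=\tilde f-\eta^2Lv+Ev+Q(v,v)-B(v).
\]
By \eqref{eq:L} and \eqref{eq:vH}, $\|\eta^2Lv\|_{V^*}\le C_0R$, with a constant independent of $\kappa$. Each of the last three terms has $V^*$-norm at most $\delta\|v\|_V$. So $\|G\|_{V^*}\le C_0R+3\delta\|v\|_V$ on $[s,t]$. In the notation of Lemma \ref{lem:max} we obtain
\[
[v]_{t,V}+\|A^{1/3}v(t)\|_H\le C_0R+\tfrac12[v]_{t,V}.
\]
As $[v]_{t,V}$ is finite, it follows that
\begin{equation}\label{eq:vV}
[v]_{t,V}+\|A^{1/3}v(t)\|_H\le C_0R.
\end{equation}
Since $D(A^{1/4})\subset L^3$, interpolation between \eqref{eq:vH} and \eqref{eq:vV} gives
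\begin{equation}\label{eq:L3}
\|v(t)\|_{L^3}\le C_0\|v(t)\|_H^{1/4}\|A^{1/3}v(t)\|_H^{3/4}\le C_2R\kappa^{-1/4},
\end{equation}
where $C_2$ depends only on $\cO$. By \eqref{eq:kappa}, $c_S\|v(t)\|_{L^3}\le\delta/2$. By continuity, \eqref{eq:capt} and \eqref{eq:vV} hold on all of $[s,s^*)$.

Finally, $u^s=Z+v+K(I-K)^{-1}v$, so $\|u^s\|_V\le C_*+\|v\|_V$. By \eqref{eq:vV}, the integral of $\|u^s\|_V^8$ over any subinterval of $[s,s^*)$ of length at most one is at most $C_*$. The uniform Gronwall lemma applied to \eqref{eq:H1} now gives $\|u^s(t)\|_V\le C_*$, and hence $s^*=\infty$.
\end{proof}

\begin{prop}[Contraction]\label{prop:contr}
Let $u$ be a Leray--Hopf solution and $u'$ a captured strong solution on $[s,t]$, where $s$ is admissible for $u$. Let $d=v-v'=(I-K)(u-u')$ be the difference of their transforms. Suppose that $N(\cdot)\ge N$ on $[s,t]$ and $\|d(s)\|_H<4r(N)$. Then
\[
\|d(t)\|_H\le e^{1-\kappa(t-s)}\|d(s)\|_H,\qquad\int_s^t\|d\|_V^2\le\|d(s)\|_H^2.
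\]
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:sub} to $v$ with $U=v'$. By Proposition \ref{prop:trans}, $d$ is a Leray--Hopf solution with force
\[
g=-\eta^2Ld+Ed+Q(d+2v',d)-\dv(v'\odot d).
\]
Using \eqref{eq:L}, \eqref{eq:cS}, \eqref{eq:capt} and $r(N)\ge1$, we get
\[
\la g,d\ra\le-\kappa\eta^2\|d\|_H^2+\delta\Big(3+\frac{\|d\|_H}{r(N)}\Big)\|d\|_V^2.
\]
Since $7\delta\le\frac12$, at almost all times at which $\|d\|_H\le4r(N)$ we have
\[
2\la g,d\ra-2\|d\|_V^2\le-2\kappa\eta^2\|d\|_H^2-\|d\|_V^2.
\]
By Lemma \ref{lem:gron}(b), this inequality holds almost everywhere on $[s,t]$. The first claim follows from Lemma \ref{lem:gron}(a) and \eqref{eq:eta}, and the second from the energy inequality.
\end{proof}

For $s'<s$ in $\tau\Z$, Proposition \ref{prop:contr} applies to $u^{s'}$ and $u^s$ on $[s,t]$, with $\|d(s)\|_H\le\frac12$. It gives
\[
\|u^{s'}(t)-u^s(t)\|_H\le e^{1-\kappa(t-s)}.
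\]
Hence the limit
\begin{equation}\label{eq:ubar}
\bar u(t)=\lim_{\tau\Z\ni s\to-\infty}u^s(t)
\end{equation}
exists in $H$, locally uniformly in $t$. By Proposition \ref{prop:reg} and \eqref{eq:H1}, the $u^s$ are bounded in $L^\infty(V)$ and in $L^2_{loc}(D(A))$. So $\bar u$ is a captured strong solution on $\R$ with $\|\bar u(t)\|_V\le C_*$.

It remains to reach the region of contraction from arbitrary data. We say that the schedule has a \emph{reset} on $[n\tau,(n+2m)\tau]$ if
\[
N^{(n)}=\dots=N^{(n+m-1)}=N_1,\qquad N^{(n+m)}=\dots=N^{(n+2m-1)}=N_2.
\]

\begin{prop}[Absorption]\label{prop:abs}
There is a constant $t_0>0$, independent of the schedule and of $f$, with the following property. Let $u$ be a Leray--Hopf solution on $[s,\infty)$ with $\|u(s)\|_H\le\rho$. Suppose that there is a reset on $[n\tau,t_r]$ with $n\tau\ge s+2\lambda^{-1}\log(1+\rho)$. Then $u$ is strong on $[t_r+t_0,\infty)$ and
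\[
\|u(t)-\bar u(t)\|_V\le C_*e^{-\kappa(t-t_r)},\qquad t\ge t_r+t_0.
\]
\end{prop}
\begin{proof}
\emph{Step 1: the first half of the reset.} Lemma \ref{lem:gron}(a) and Poincar\'e's inequality give, for admissible $s'$ and $t\ge s'$,
\begin{equation}\label{eq:crude}
\|u(t)\|_H\le e^{-\lambda(t-s')/2}\|u(s')\|_H+\lambda^{-1}\|\xi+f\|_{L^\infty(s',t;H)}.
\end{equation}
With $s'=s$ this shows that $\|u(t)\|_H\le\rho_2$ for all $t\ge n\tau$.

Choose an admissible $s_1\in(n\tau,(n+1)\tau)$. Choose an admissible $s_2\in((n+m)\tau,(n+m+1)\tau)$ so close to the left endpoint that $\xi$, $Z$ and $M$ vanish on $[(n+m)\tau,s_2]$. Only pulses with wave number $N_1$ act on $[s_1,s_2]$. Hence \eqref{eq:crude} and \eqref{eq:m} give $\|u(s_2)\|_H\le\rho_1$.

\emph{Step 2: the second half of the reset.} Let $d=v-\bar v$ be the difference of the transforms of $u$ and $\bar u$. Since $v(s_2)=u(s_2)$,
\[
\|d(s_2)\|_H\le\rho_1+\tfrac12\le2\rho_1<4r(N_2).
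\]
Choose an admissible $s_3\in(t_r-\tau,t_r)$. Then $\kappa(s_3-s_2)\ge m-2$. Proposition \ref{prop:contr} with $N=N_2$ and \eqref{eq:m} give $\|d(s_3)\|_H\le1$.

From now on Proposition \ref{prop:contr} applies with $N=N_1$, whatever the rest of the schedule is. It gives $\|d(t)\|_H\le e^{1-\kappa(t-t_r)}$ for $t\ge t_r$. As $e<4r(N_1)$, we may apply it again from any admissible $t\ge t_r$, and we obtain
\begin{equation}\label{eq:dV}
\int_t^\infty\|d\|_V^2\le e^{2-2\kappa(t-t_r)}.
\end{equation}
By continuity, \eqref{eq:dV} holds for all $t\ge t_r$.

\emph{Step 3: regularity.} We have $\|u-\bar u\|_V\le C_*\|d\|_V$. So for every $t\ge t_r$, by \eqref{eq:dV}, there is an admissible $s'\in(t,t+1)$ with
\[
\|u(s')-\bar u(s')\|_V\le C_*e^{-\kappa(t-t_r)}.
\]
Let $t-t_r\ge t_0-1$ with $t_0$ large. By \eqref{eq:H1diff} and $\|\bar u\|_V\le C_*$, the strong solution issued from $u(s')$ exists on $[s',t+3]$ and stays within distance $C_*e^{-\kappa(t-t_r)}$ of $\bar u$ in $V$, with a larger $C_*$. By weak--strong uniqueness it coincides with $u$. The intervals $[t+1,t+3]$ obtained in this way cover $[t_r+t_0,\infty)$.
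\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(N^{(n)},\vartheta^{(n)})$ be i.i.d.\ and uniformly distributed on $\Sigma=\{N_1,N_2\}\times\T^8$. By Lemma \ref{lem:F} and the choice of $N_1$, the resulting $\xi$ is a centred pulse noise with the stated properties.

Disjoint blocks of $2m$ pulses are resets independently, each with probability $4^{-m}$. So almost surely resets occur at arbitrarily large positive and negative times. Let $T(s)$ be $t_0$ plus the end time of the first reset that starts at or after $s$. Then $T(s)-s$ has an exponential tail, uniformly in $s$, and $T(s)\to-\infty$ almost surely as $s\to-\infty$.

(i) We take $\bar u$ from \eqref{eq:ubar}. By the standard energy estimate for the difference of two strong solutions, $u^s(t)\in H$ depends continuously on $\xi+f\in L^2(s,t;H)$ within the set of forces under consideration. This gives the measurability.

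(ii) This is Proposition \ref{prop:abs}, since $\kappa\ge\gamma$.

(iii) There are admissible times $s_n\to-\infty$ with $\log(2+\|u(s_n)\|_H)=o(|s_n|)$. The corresponding times $t_*$ in (ii) tend to $-\infty$, so $u=\bar u$.

For the deterministic statement we take $\vartheta^{(n)}=0$ and repeat a reset periodically.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ra}]
Theorem \ref{thm:main} is unaffected by a shift of time, and the event that resets occur at arbitrarily large positive and negative times is invariant under $\theta$. On this event, (iii) gives $\bar u(t,\omega)=\bar u(0,\theta_t\omega)$. The invariance of $\mathcal A$ follows from weak--strong uniqueness.

If $D$ is tempered, the radius $\rho_s$ of $D(\theta_s\omega)$ satisfies $\log(2+\rho_s)=o(|s|)$. Hence $t_*\to-\infty$ in (ii), which proves attraction.

If $u$ is stationary, the finite random variables $Y_n=\int_{-n-1}^{-n}\|u\|_H\,dt$ are identically distributed. By Fatou's lemma, $\liminf_nY_n<\infty$ almost surely, and (iii) applies.
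\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Forces that cause blow-up}
We use the following theorem, due to OpenAI \cite{OAI26}; see \cite[Corollary 1.3]{LR26}. There are a force $g\in C_c^\infty((0,\infty)\times\R^3)$ and a smooth solution $(U,P)$ of the Navier--Stokes equations on $[0,1)\times\R^3$ with force $g$, vanishing near $t=0$ and supported in a fixed compact set, such that $\|U(t)\|_{L^\infty}$ is unbounded as $t\uparrow1$. This theorem is needed only in the present subsection.

\begin{example}\label{ex:blow}
For every $\cO$ and $\nu$ there is a smooth time-periodic force $f$ such that \eqref{eq:NS} with $\xi=0$ has a periodic Leray--Hopf solution that is singular in every period. With the noise of Theorem \ref{thm:main} for $R=\|f\|_{L^\infty(\R;H)}$, almost surely all Leray--Hopf solutions are eventually strong.
\end{example}
\begin{proof}
After rescaling, the viscosity is $\nu$ and the spatial supports of $U$, $P$ and $g$ lie in $\cO$. Let $u$ be a Leray--Hopf solution in $\cO$ with $u(0)=0$ and force $g$. By weak--strong uniqueness it equals $U$ until $U$ blows up.

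Since $g$ vanishes for large times, Leray's eventual regularity theorem \cite{RRS16} shows that $u$ is smooth on $[t_1,t_1+1]\times\overline\cO$ for some large $t_1$. Let $\psi(t)$ be smooth, equal to $1$ near $(-\infty,t_1]$ and to $0$ near $[t_1+1,\infty)$. Then $\psi u$ is a Leray--Hopf solution with the smooth force
\[
f=g+\psi'u+(\psi^2-\psi)(u\cdot\nabla)u.
\]
Both $\psi u$ and $f$ vanish near $t=0$ and $t=t_1+1$, so they can be extended periodically. The second statement is Theorem \ref{thm:main}(ii).
\end{proof}

Replacing this force by $f-\xi$ shows that no noise can work for all $R$ at once.

\subsection{Steady forces}

\begin{example}
Let $f\in H$ be time-independent with $\|f\|_H\le R$, and let $\xi$ be the pulse noise of Theorem \ref{thm:main}. Then the law $\pi$ of $\bar u(n\tau)$ does not depend on $n$. For any measurable choice of Leray--Hopf solutions $u$ with $\|u(0)\|_H\le\rho$,
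\[
\mathbb E\|u(n\tau)-\bar u(n\tau)\|_H\le C_\rho e^{-cn}
\]
with $c>0$. In particular, the law of $u(n\tau)$ converges exponentially to $\pi$ in the Wasserstein distance, and the limit does not depend on the choice of solutions.
\end{example}
\begin{proof}
The first claim follows from \eqref{eq:ubar}. On the event $\{t_*\le n\tau/2\}$ we use Theorem \ref{thm:main}(ii). Its complement has exponentially small probability, and there $\|u-\bar u\|_H\le C(1+\rho)$ by \eqref{eq:crude}.
\end{proof}

If $\xi$ is instead the periodic force of Theorem \ref{thm:main}, then $\bar u$ is periodic by (iii). It is then the only periodic Leray--Hopf solution and attracts all others.

\subsection{Density of forces with a one-point attractor}

\begin{example}
Let $f_0\in L^\infty(\R;H)$ and $R,\varepsilon>0$. There is a smooth time-periodic $F$ with $\sup_t\|F(t)\|_{H^{-3}}\le\varepsilon$ such that the following holds for every force $g$ with $\|g-f_0-F\|_{L^\infty(\R;H)}\le R$. All Leray--Hopf solutions of the deterministic equations with force $g$ are eventually strong and converge exponentially to a single trajectory.
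\end{example}
\begin{proof}
Apply the deterministic part of Theorem \ref{thm:main} with $R+\|f_0\|_{L^\infty(\R;H)}$ in place of $R$.
\end{proof}

\appendix

\section{Two lemmas on Leray--Hopf solutions}\label{app:LH}

Throughout, $\nu=1$. The first lemma is the computation behind weak--strong uniqueness. The field $U$ in it may depend on $u$.

\begin{lem}\label{lem:sub}
Let $u$ be a Leray--Hopf solution on $I$ with force $g$. Let $U\in L^4_{loc}(I;V)$ with $\partial_tU\in L^2_{loc}(I;V^*)$. Then $v=u-U$ is a Leray--Hopf solution, with the same admissible times, with force
\[
g'=g-\partial_tU-AU-B(U)-\dv(U\odot v).
\]
\end{lem}
\begin{proof}
We have $U\in C(I;H)$ and $v\in L^4_{loc}(I;L^3)$. So $g'\in L^2_{loc}(I;V^*)$ by \eqref{eq:cS}, and the equation for $v$ is immediate. Since $\partial_tu\in L^{4/3}_{loc}(I;V^*)$, mollification in time shows that the continuous function $\la u,U\ra$ has derivative $\la\partial_tu,U\ra+\la\partial_tU,u\ra\in L^1_{loc}$. Hence
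\[
\tfrac12\tfrac d{dt}\big(\|v\|_H^2-\|u\|_H^2\big)=-\la g-Au-B(u),U\ra-\la\partial_tU,v\ra.
\]
Using $\la B(u),U\ra=-\la B(u),v\ra=-\la B(u)-B(v),v\ra$, the right-hand side equals $\la g'-Av,v\ra-\la g-Au,u\ra$. Thus the energy inequalities for $u$ and for $v$ on any interval $[s,t]$ are equivalent.
\end{proof}

\begin{lem}\label{lem:gron}
Let $v$ be a Leray--Hopf solution with force $g$ and let $s$ be admissible. Put $y=\|v\|_H^2$ and $P=2\la g,v\ra-2\|v\|_V^2$.
\begin{enumerate}
\item[(a)] If $P\le-ay+a'$ almost everywhere on $(s,t)$, with $a,a'$ bounded, then
\[
y(t)\le e^{-\int_s^ta}y(s)+\int_s^te^{-\int_{t'}^ta}a'(t')\,dt'.
\]
\item[(b)] If $y(s)<y_0$, and $P\le0$ at almost all times in $(s,t)$ at which $y\le y_0$, then $y<y_0$ on $[s,t]$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $Y(t)$ be the infimum of $y(s')+\int_{s'}^tP$ over admissible $s'\in[s,t]$. By the energy inequality, $y\le Y$ everywhere and $y=Y$ at admissible times. The function $Y-\int_s^\cdot P$ is non-increasing. So $Y$ has bounded variation and $dY\le(-aY+a')\,dt$. Multiplying by $\exp(\int_s^\cdot a)$ and integrating gives the claim.

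(b) The continuous function $y(s)+\int_s^\cdot P$ dominates $y$ and is non-increasing as long as it is below $y_0$.
\end{proof}

\section{Maximal regularity}\label{app:max}

We recall de Simon's theorem \cite{dS64}. Let $\mathcal B$ be a positive definite self-adjoint operator on a Hilbert space $X$ and let $1<p<\infty$. Then the solution of $\partial_tv+\mathcal Bv=G$, $v(s)=0$, satisfies $\|\mathcal Bv\|_{L^p(s,t;X)}\le C\|G\|_{L^p(s,t;X)}$, with $C$ independent of $s$ and $t$. For fixed $s$ we put
\[
[G]_{t,X}=\Big(\int_s^te^{-4\lambda(t-t')}\|G(t')\|_X^8\,dt'\Big)^{1/8}.
\]

\begin{lem}\label{lem:max}
There is $C_M=C_M(\cO)$ such that for $G\in L^8(s,t;V^*)$ the solution of $\partial_tv+Av=G$, $v(s)=0$, satisfies
\[
[v]_{t,V}+\|A^{1/3}v(t)\|_H\le C_M[G]_{t,V^*}.
\]
\end{lem}
\begin{proof}
For the first term we apply de Simon's theorem to $e^{\lambda t/2}v(t)$ with $X=V^*$, $\mathcal B=A-\lambda/2$ and $p=8$, noting that $\|v\|_V\le2\|\mathcal Bv\|_{V^*}$. For the second, the spectral theorem gives
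\[
\|A^{1/3}e^{-tA}\|_{V^*\to H}\le\sup_{z\ge\lambda}z^{5/6}e^{-tz}\le C_0t^{-5/6}e^{-3\lambda t/4}.
\]
Since $t^{-5/6}e^{-\lambda t/4}\in L^{8/7}(0,\infty)$, the claim follows from Duhamel's formula and H\"older's inequality.
\end{proof}

\end{document}
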